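\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\newtheorem{klemma}[theorem]{\sc Key-lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\St}{{\mathscr{S}t}}
\newcommand{\Cat}{{\mathscr{C}at}}
\newcommand{\Coh}{{\mathscr{C}oh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fex}{\mathrm{Fun}^{\mathrm{ex}}}
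\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mm}{\mathrm{Map}^{\mathrm{m}}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\HHom}{\underline{\mathrm{Hom}}}
\newcommand{\RRHom}{\mathbb{R}\underline{\mathrm{Hom}}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hot}{\mathrm{Hot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dg}{\mathrm{dg}}

\title{\sc Small dg categories form\\ a universal stable 2-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle
{\footnotesize
\begin{center}{\parbox{4.5in}{{\sc Abstract.}
We prove that every small $(\infty,2)$-category enriched in idempotent complete stable $\infty$-categories is a {\it full} 2-subcategory of the $(\infty,2)$-category of small stable $\infty$-categories. Over any algebraic extension of $\Q$, it follows that every small weak 2-category enriched in triangulated dg categories consists of a family of dg categories, all quasi-functors between them, and all coherent natural transformations. In particular, every monoidal triangulated dg category over such a field is the category of all quasi-endofunctors of a dg category. So is the derived category of any complex fusion category.
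}}\end{center}}

\section*{\sc Introduction}

\subsection{\sc }
Drinfeld [Dr] asked what dg categories form. Tamarkin [T] answered by making a contractible 2-operad act on dg categories, dg functors and coherent natural transformations. Shoikhet [Sh1] introduced the twisted tensor product, left adjoint to the dg category $\Coh_\dg(C,D)$ of dg functors and coherent natural transformations, and derived from it a second answer [Sh2]. For cofibrant $C$, the dg category $\Coh_\dg(C,D)$ is a model of To\"en's dg category $\RRHom(C,D)$ of quasi-functors, see [To], [Fa], [COS], [Sh1].

Call a dg category over a field $\k$ {\it triangulated} if it is pretriangulated and its $H^0$ is idempotent complete. This property passes from $D$ to $\RRHom(C,D)$. Thus triangulated dg categories form an $\infty$-category enriched in triangulated dg categories. We call such a structure a {\it $\k$-linear stable 2-category}.

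These results give axioms which dg categories obey. They do not say which structures obeying the axioms actually occur. For instance, which monoidal dg categories have the form $\RRHom(C,C)$? A monoidal dg category acts on itself, but this action usually misses most endofunctors, and most transformations as well. We show that everything occurs.

\begin{theorem}\label{thdg}
Let $\k$ be an algebraic extension of $\Q$, and let $\B$ be a small $\k$-linear stable 2-category. There is a $\k$-linear 2-functor $a\mapsto C_a$ from $\B$ to small triangulated dg categories such that
\begin{equation}\label{eqdg}
\B(a,b)\longrightarrow\RRHom(C_a,C_b)
\end{equation}
is a quasi-equivalence for all $a,b\in\B$.

The same holds over an arbitrary field $\k$, provided $\B$ is obtained by extension of scalars from a number field or from the sphere spectrum.
\end{theorem}

The main point is that \eqref{eqdg} is essentially surjective: there are no quasi-functors $C_a\to C_b$ besides the prescribed ones. Below, a monoidal structure is understood to be associative up to coherent homotopy, and $\Hot$ is the homotopy category of small dg categories.

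\begin{coroll}\label{cor}
\begin{itemize}
\item[(i)] Over an algebraic extension of $\Q$, every small monoidal triangulated dg category is monoidally equivalent to $\RRHom(C,C)$ for some triangulated dg category $C$.
\item[(ii)] For every fusion category $\mathscr{F}$ over $\mathbb{C}$ there is a triangulated dg category $C$ over $\mathbb{C}$ and a monoidal equivalence $\RRHom(C,C)\simeq D^b(\mathscr{F})$.
\item[(iii)] Let $\k$ be any field and $G$ any group. There is a triangulated dg category $C$ with an action of $G$, such that every quasi-endofunctor of $C$ is, in a unique way, a finite direct sum of shifts of elements of $G$. The automorphism group of $C$ in $\Hot$ is $\mathbb{Z}\times G$.
\end{itemize}
\end{coroll}

\subsection{\sc }
Theorem \ref{thdg} comes from a statement with no ground field. Let $\St$ be the $\infty$-category of small idempotent complete stable $\infty$-categories and exact functors. A {\it stable 2-category} is an $\infty$-category enriched in $\St$, and a {\it representation} of it is an enriched functor to $\St$. We call $D\in\St$ {\it locally $\kappa$-small} if all Hom sets of its homotopy category have cardinality less than $\kappa$.

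\begin{theorem}\label{thmain}
Let $\B$ be a small stable 2-category and $\kappa$ an uncountable cardinal. There is a representation $a\mapsto C_a$ of $\B$ such that
\begin{equation}\label{eqmain}
D\otimes\B(a,b)\longrightarrow\Fex(C_a,D\otimes C_b)
\end{equation}
is an equivalence for all $a,b\in\B$ and all locally $\kappa$-small $D\in\St$. In particular, $\B$ is equivalent to a full 2-subcategory of $\St$.

Moreover, any given representation of $\B$ has an objectwise fully faithful morphism to one with this property.
\end{theorem}

The proof has three steps.

First we trade the 2-category $\B$ for a plain $\infty$-category $\M$ of its representations. We show that the Yoneda lemma remains true after the enrichment of $\M$ is forgotten. This embeds $\B$ fully into the 2-category of $\M$-shaped diagrams in $\St$. It remains to pack a whole diagram into one category.

\begin{theorem}\label{thdiag}
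Let $\M$ be a small $\infty$-category and $\kappa$ a cardinal. There is an $\St$-linear functor $\Phi\colon\Fun(\M,\St)\to\St$ such that
$$
\HHom(X,X')\longrightarrow\Fex(\Phi X,\Phi X')
$$
is an equivalence whenever the values of $X'$ are locally $\kappa$-small. For each $m\in\M$ there is an $\St$-linear natural fully faithful functor $X(m)\to\Phi X$.
\end{theorem}

In the second step we replace $\M$ by a poset and glue the categories of a diagram $X$ into a category $L(X)$. Maps of diagrams become exact functors which preserve certain thick subcategories, called marks.

The third step, which is the heart of the paper, removes the marks. For a mark $K$, we adjoin objects through which a certain infinite matrix of zeros and ones, multiplied by $\id_u$, factors for each $u\in K$. Any exact functor preserves such a factorization. The matrices are built from disjoint stationary sets, and for this reason none of them can be imitated by the others (Key-Lemma \ref{key}). So any exact functor preserves $K$. The adjoined objects need marks of their own, and the procedure is repeated along a tree.

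\begin{remark}
The proof is carried out in ZFC, and the categories it produces are uncountable. Some lack of finiteness is unavoidable. If $C_a\ne0$ has finite-dimensional total Hom spaces, then the functors $\mathrm{Hom}(x,-)\otimes y$ show that $\RRHom(C_a,C_b)\neq0$ for every $C_b\ne0$. We do not know whether each $C_a$ can be chosen to have a single generator.
\end{remark}

\subsection{\sc }
\subsubsection{}
We know of no earlier full embedding theorem for dg categories or stable $\infty$-categories. There are analogues in other subjects. Hedrl\'in and Pultr [HP] embedded every small category fully into the category of graphs. Corner [Cor1] realized every countable reduced torsion-free ring as the endomorphism ring of an abelian group. The nearest relative of Corollary \ref{cor} is a theorem of Falgui\`eres and Raum [FR], following Vaes [Va]: every finite tensor $C^*$-category is the category of all finite index bimodules over a II$_1$ factor. For stable $\infty$-categories, a realization theorem of a different kind, for $K$-theory spectra, is due to Ramzi, Sosnilo and Winges [RSW].

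\subsubsection{}
Several ideas in the proof are borrowed. The category $L(X)$ is a lax colimit [GHN], or an iterated gluing in the sense of [KL]. Gerstenhaber and Schack [GS] showed that the cohomology of a diagram of algebras over a poset is the Hochschild cohomology of one glued algebra, and Proposition \ref{propL} extends this principle from transformations to functors. The passage to posets by subdivision is classical, see e.g. [BK]. Prescribing endomorphisms with the help of distinguished subobjects goes back to Brenner [Br] and Corner [Cor2]. The use of ladders on disjoint stationary sets to exclude homomorphisms is due to Shelah, in the setting of abelian groups, see [She], [EM].

\subsection{\sc }
Section \ref{sec1} fixes the language and collects standard facts. Sections \ref{sec2} and \ref{sec3} carry out the first two steps. Section \ref{sec4} contains the construction of $\Phi$ and the proof of Theorem \ref{thdiag}. Theorems \ref{thmain} and \ref{thdg} and Corollary \ref{cor} are deduced in Section \ref{sec5}.

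\section{\sc Stable 2-categories}\label{sec1}

\subsection{\sc Notations}
From now on, ``category'' means $\infty$-category [Lu1], and 1-categories are called ordinary. The category of small categories is $\Cat$. We write $\Map$ for mapping spaces, $\map$ for mapping spectra, and $\Sph$ for the sphere spectrum. The {\it core} of a category is its maximal subgroupoid. A monomorphism of spaces is the inclusion of a union of components, so a monomorphism with a section is an equivalence. The thick subcategory generated by a family of objects is denoted by $\langle\dots\rangle$.

\subsection{\sc Reminder on stable categories}
We use the following facts, see [BGT, Sections 3--5] and [Lu2, Section 4.8.1].

\begin{itemize}
\item[$(S_1)$] The category $\St$ is presentable and closed symmetric monoidal. Its unit is the category $\Sf$ of finite spectra, and its internal Hom is the category $\Fex$ of exact functors. Filtered colimits in $\St$ are computed in $\Cat$. The functor $\Ind$ from $\St$ to presentable stable categories is symmetric monoidal and preserves colimits.
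\item[$(S_2)$] The category $A\otimes B$ is generated by the objects $a\otimes b$, and
$$\map(a\otimes b,a'\otimes b')=\map(a,a')\otimes\map(b,b').$$
In particular, $\otimes$ preserves fully faithful functors. For regular uncountable $\lambda$, it preserves local $\lambda$-smallness.
\item[$(S_3)$] The cofibre $S/K$ of a thick subcategory $K\subset S$ is the idempotent completed Verdier quotient. The kernel of $S\to S/K$ is $K$, and $\Fex(S/K,B)$ is the full subcategory of $\Fex(S,B)$ of functors vanishing on $K$. Since $A\otimes-$ preserves cofibres, the kernel of $A\otimes S\to A\otimes(S/K)$ is $A\otimes K$.
\item[$(S_4)$] The inclusion $\St\to\Cat$ has a symmetric monoidal left adjoint $J\mapsto\Sf[J]$. We put $A[J]=\Sf[J]\otimes A$, so that $\Fex(A[J],B)=\Fun(J,\Fex(A,B))$.
\end{itemize}

The next two lemmas are also standard.

\begin{lemma}\label{lemcore}
An exact functor of stable categories which is an equivalence on cores is an equivalence.
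\end{lemma}
\begin{proof}
It is essentially surjective. The group $\pi_2$ of the core at $x\oplus y$ is $\pi_1\map(x\oplus y,x\oplus y)$, which has $\pi_1\map(x,y)$ as a natural summand. So the functor is bijective on $\pi_1\map(x,y)$. Now replace $y$ by its shifts.
\end{proof}

\begin{lemma}\label{lempush}
Let $U\subset A$ be a thick subcategory, and let $o\in S$ be an object with $\map(o,o)=\Sph$, so that $\langle o\rangle=\Sf$. Then the pushout $A\sqcup_U(U\otimes S)$ in $\St$ is the thick subcategory of $A\otimes S$ generated by $A\otimes\langle o\rangle$ and $U\otimes S$.
\end{lemma}
\begin{proof}
We must show that the functor from the pushout to $A\otimes S$ is fully faithful, and we may apply $\Ind$ first. The inclusions $\Ind\, U\subset\Ind\, A$ and $\Ind\langle o\rangle\subset\Ind\, S$ have colimit preserving right adjoints. They induce commuting colocalizations $e$ and $f$ of $\Ind\, A\otimes\Ind\, S$.

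A pushout of presentable categories is the pullback along the right adjoints. So its objects are triples $(x,y,z)$, with $x$ in the image of $f$, $y$ in the image of $e$, and $ex\simeq z\simeq fy$. Our functor has the right adjoint $w\mapsto(fw,ew,efw)$, and sends $(x,y,z)$ to $w=x\sqcup_zy$. One has $fw=x\sqcup_zfy\simeq x$, and similarly $ew\simeq y$. Thus the unit of the adjunction is invertible.
\end{proof}

\subsection{\sc The definition}\label{secdef}
A {\it stable 2-category} is a category enriched in $\St$ in the sense of [GH], and a {\it 2-functor} is an enriched functor. A presentable $\St$-module, such as $\Fun(\M,\St)$, is a stable 2-category, with
$$\Map(A,\HHom(X,X'))=\Map(A\otimes X,X').$$
An $\St$-linear functor, that is, a morphism of $\St$-modules, is a 2-functor [He].

Let $\B$ be a small stable 2-category. Its representations form a presentable $\St$-module $\Rep(\B)$, on which $\St$ acts objectwise. For $F_a=\B(a,-)$, the enriched Yoneda lemma [Hi] gives
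\begin{equation}\label{eqyon}
\Map(A\otimes F_a,M)\simeq\Map(A,M(a)),\qquad A\in\St,\ M\in\Rep(\B).
\end{equation}
A functor $\M\to\Rep(\B)$ is the same as a 2-functor $\B\to\Fun(\M,\St)$.

For a field $\k$, let $\kk$ be the category of perfect complexes over $\k$, and let $\St_\k$ be the category of $\kk$-modules in $\St$. By [Coh], $\St_\k$ is the localization of small dg categories at Morita equivalences, that is, of triangulated dg categories at quasi-equivalences. Its internal Hom from $C$ to $D$ is the category of bimodules which are perfect over $D$, and this is $\RRHom(C,D)$ of [To]. We use $\St_\k$ as our model of the 2-category of triangulated dg categories. A {\it $\k$-linear stable 2-category} is a category enriched in $\St_\k$.

\section{\sc From 2-categories to diagrams}\label{sec2}

\subsection{\sc A cosimplicial lemma}
Let $\Delta^n$ be the ordered set $\{0<\dots<n\}$, regarded as a category.

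\begin{lemma}\label{lemcos}
The functor $\St\to\Fun(\Delta,\St)$, $A\mapsto A[\Delta^\bullet]$, is fully faithful.
\end{lemma}
\begin{proof}
Put $N=\Map(A[\Delta^\bullet],B[\Delta^\bullet])$. The map $c\colon\Map(A,B)\to N$ has the left inverse $\theta\mapsto\theta_0$. We construct an equivalence $\theta\simeq c(\theta_0)$, functorial in $\theta\in N$.

For $I,J\in\Delta$ set
$$\Theta_{I,J}=\id_{\Sf[I]}\otimes\theta_J\colon A[I\times J]\to B[I\times J].$$
This is natural in $I$ and in $J$. Let $\Delta^n_+$ be $\Delta^n$ with a new least element $-\infty$. Consider the monotone maps
$$
\Delta^n\times\Delta^1\xrightarrow{\ h\ }\Delta^n_+\times\Delta^n\xrightarrow{\max}\Delta^n,\qquad
\Delta^n\times\Delta^1\xrightarrow{\ h'\ }\Delta^n\times\Delta^n_+\xrightarrow{\max}\Delta^n,
$$
where $h(i,0)=(-\infty,i)$, $h'(i,0)=(i,-\infty)$, and $h(i,1)=h'(i,1)=(i,i)$. All of them are natural in $\Delta^n\in\Delta$. So the compositions
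$$
H_n=B[\max]\circ\Theta_{\Delta^n_+,\Delta^n}\circ A[h],\qquad H'_n=B[\max]\circ\Theta_{\Delta^n,\Delta^n_+}\circ A[h']
$$
define two arrows $H,H'$ of the category $\HHom(A[\Delta^\bullet],B[\Delta^\bullet])$, whose core is $N$.

By naturality of $\Theta$ for the inclusion $\{-\infty\}\subset\Delta^n_+$, the source of $H$ is $\theta$ and the source of $H'$ is $c(\theta_0)$. By naturality for $\Delta^n\subset\Delta^n_+$, both arrows have the target $B[\max]\circ\Theta_{\Delta^n,\Delta^n}\circ A[\mathrm{diag}]$.

It remains to see that $H$ and $H'$ are invertible. The category $A[\Delta^n]$ is generated by the images of $A[\Delta^0]$ under the vertex maps, so it suffices to take $n=0$. Let $s\colon\Delta^1\to\Delta^0$ be the projection. Then $H_0=B[s]\circ(\id\otimes\theta_0)$ and $H_0'=B[s]\circ\theta_1$. Both are equivalent to $\theta_0\circ A[s]$, which is the identity arrow of $\theta_0$.
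\end{proof}

\subsection{\sc The Yoneda lemma without enrichment}
Let $\M\subset\Rep(\B)$ be a small full subcategory containing $F_a[\Delta^n]=\Sf[\Delta^n]\otimes F_a$ for all $a$ and $n$. We regard $\M$ as a plain category. Its inclusion corresponds to a 2-functor $\B\to\Fun(\M,\St)$, $a\mapsto X_a$, where $X_a(M)=M(a)$.

\begin{prop}\label{propyon}
For all $a,b\in\B$ and $D\in\St$, the functor
$$D\otimes\B(a,b)\to\HHom(X_a,D\otimes X_b)$$
is an equivalence.
\end{prop}
\begin{proof}
By Lemma \ref{lemcore}, it suffices to compare cores. By \eqref{eqyon},
$$\Map_\M(F_a[\Delta^n],M)=\Map_\Cat(\Delta^n,M(a)).$$
The subcategory $\Delta\subset\Cat$ is dense [JT]. Hence $X_a$, {\it as a functor to $\Cat$}, is the left Kan extension of $\Delta^\bullet$ along $F_a[\Delta^\bullet]\colon\Delta\to\M$.

Put $B=D\otimes\B(a,b)$. The value of $D\otimes X_b$ on $F_a[\Delta^\bullet]$ is $B[\Delta^\bullet]$. Therefore
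\begin{align*}
\Map_{\Fun(\M,\St)}(X_a,D\otimes X_b)&\subset\Map_{\Fun(\M,\Cat)}(X_a,D\otimes X_b)\\
&\simeq\Map_{\Fun(\Delta,\Cat)}(\Delta^\bullet,B[\Delta^\bullet])\\
&\simeq\Map_{\Fun(\Delta,\St)}(\Sf[\Delta^\bullet],B[\Delta^\bullet])\simeq\Map(\Sf,B).
\end{align*}
The first map is a monomorphism because exactness is a property of a functor. The last equivalence is Lemma \ref{lemcos}. The composite monomorphism is evaluation at $\id_a\in X_a(F_a)$, and the functor of the statement provides a section of it.
\end{proof}

\subsection{\sc Reduction to posets}
\begin{lemma}\label{lemposet}
For any small category $\M$ there are a poset $P$ and an essentially surjective functor $\ell\colon P\to\M$ such that $\ell^*\colon\Fun(\M,\St)\to\Fun(P,\St)$ is fully faithful. If $\M$ is ordinary and has at most $\lambda$ morphisms, $\lambda$ infinite, one can take $|P|\le\lambda$.
\end{lemma}
\begin{proof}
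Every small category is a localization of an ordinary one [Ci, Prop. 7.3.15], so we may assume $\M$ ordinary. Let $P$ consist of the functors $\sigma\colon I\to\M$, where $I$ is a finite non-empty subset of the ordered set $\mathbb{N}$. Put $\sigma\le\sigma'$ if $\sigma$ is a restriction of $\sigma'$, and set $\ell(\sigma)=\sigma(\max I)$.

The counit $\ell_!\ell^*\to\id$ is invertible if $P\times_\M\M_{/b}\to\M_{/b}$ is cofinal for each $b$. By [Lu1, Th. 4.1.3.1], we need to show, for each $f\colon a\to b$, the weak contractibility of the poset of pairs formed by $\sigma\in P$ and a factorization $a\to\ell(\sigma)\to b$ of $f$.

Take finitely many such pairs $x$, and an integer $N$ exceeding all integers involved in them. Define $x^+$ by extending $\sigma$ to $I\cup\{N\}$ by means of the given arrow $\ell(\sigma)\to b$, with the factorization $\id_b\circ f$. Let $x_N$ be the functor $\{N\}\to\M$ with value $b$, with the same factorization. Then $x\mapsto x^+$ is monotone, and $x\le x^+\ge x_N$. So our poset is non-empty and the inclusion of each finite subposet is null-homotopic.
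\end{proof}

\section{\sc From diagrams to marked categories}\label{sec3}

\subsection{\sc The glued category}
Let $P$ be a poset and $X\colon P\to\St$ a diagram, with transition functors $\varphi_{qp}\colon X_q\to X_p$ for $q\le p$. Define
\begin{equation}\label{eqL}
L(X)=\int^{p\in P}W_p\otimes X_p,\qquad W_p=\Sf[(P_{\ge p})^\op],
\end{equation}
the coend being taken in $\St$. The functor $L$ is $\St$-linear.

Let $\E(X)\to P^\op$ be the cartesian fibration classified by $X$. Its objects are pairs $(p,x)$ with $x\in X_p$. The space of arrows $(p,x)\to(q,y)$ is $\Map(x,\varphi_{qp}y)$ if $q\le p$, and is empty otherwise. By [GHN, Th. 1.1], $\E(X)$ is the coend of $(P_{\geq p})^\op\times X_p$ in $\Cat$. Comparing the two coends, we get a functor $\iota\colon\E(X)\to L(X)$ with the following universal property:
\begin{equation}\label{equniv}
\Fex(L(X),B)\simeq\{\text{functors $\E(X)\to B$ exact on each fibre}\}.
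\end{equation}
Write $\iota_p\colon X_p\to L(X)$ for its restriction to a fibre. The images of the $\iota_p$ generate $L(X)$.

\begin{lemma}\label{lemhom}
If $q\le p$, then $\iota$ induces an equivalence $\Map(x,\varphi_{qp}y)\simeq\Map(\iota_px,\iota_qy)$. Otherwise $\Map(\iota_px,\iota_qy)$ is contractible. In particular, the functor $\E(X)\to L(X)\times P^\op$ is fully faithful.
\end{lemma}
\begin{proof}
For $A\in\St$, left exact presheaves of spaces on $A$ are the same as exact functors $A^\op\to\Sp$. So the comparison of coends also identifies left exact presheaves on $L(X)$ with fibrewise left exact presheaves on $\E(X)$. Hence $\Map(\iota(-),\iota_qy)$ is the universal fibrewise left exact presheaf under the presheaf $h$ represented by $(q,y)$.

Let $h_0$ be represented by $(q,0)$, and put $\bar h=h\sqcup_{h_0}*$. The presheaf $\bar h$ agrees with $h$ on the fibres over $p\ge q$, and is a point on the other fibres. So it is fibrewise left exact, and we need only check that it is universal.

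Let $g$ be fibrewise left exact. Then $\Map(h_0,g)=g(q,0)$ is contractible. The zero section of $\E(X)$ is right adjoint to the projection, hence cofinal. So $\Map(*,g)=\lim_pg(p,0)$ is contractible as well. Thus $\Map(\bar h,g)\simeq\Map(h,g)$.
\end{proof}

We next define functors
$$e_p,\,m_p\colon L(X)\to X_p.$$
Let $Q$ be $P_{\le p}$ in the case of $e_p$, and $\{p\}$ in the case of $m_p$. There is a functor from $P^\op$ to pointed sets which is constant with value $S^0$ on $Q$ and is a point outside $Q$. Its suspension spectrum extends to an exact functor $\Sf[P^\op]\to\Sf$, which vanishes on $W_q$ unless $q\le p$. So it gives a map from the weight $W$ to the weight $q\mapsto\Sf[P(q,p)]$. The coend of the latter weight with $X$ is $X_p$, and we obtain the required functor.

The functors $e_p,m_p$ are natural in $X$ and commute with $A\otimes-$. By construction,
$$m_p\iota_p=e_p\iota_p=\id,\qquad m_p\iota_q=0\ \text{ for }q\ne p,$$
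and $e_p$ sends an arrow $(p,x)\to(q,y)$ to the corresponding arrow $x\to\varphi_{qp}y$. Hence {\it such an arrow is cartesian if and only if $e_p$ inverts it}.

\subsection{\sc Marks}
A {\it marked category} is a category $S\in\St$ with an indexed family of thick subcategories, its {\it marks}. If $S,S'$ have the same index set, we denote by $\Mm(S,S')\subset\Map(S,S')$ the space of {\it marked functors}, those which send each mark into the corresponding one. We mark $A\otimes S$ by the subcategories $A\otimes K$, where $K$ is a mark of $S$.

The marks of $L(X)$ are:
\begin{itemize}
\item the whole category $L(X)$;
\item the subcategory $I_p=\iota_p(X_p)$, for $p\in P$;
\item the thick subcategory $J_{qp}$ generated by the cones of the cartesian arrows $\iota_p\varphi_{qp}y\to\iota_qy$, for $q<p$.
\end{itemize}
The equivalence $L(A\otimes X)\simeq A\otimes L(X)$ identifies the marks.

We say that a set of exact functors $\pi$ with source $S$ {\it cuts out} a thick subcategory $K\subset S$ if, for every $A\in\St$, the common kernel of the functors $\id_A\otimes\pi$ is $A\otimes K$. The empty set cuts out $S$.

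\begin{lemma}\label{lemcut}
In $L(X)$, the zero subcategory is cut out by all the $m_r$. The mark $I_p$ is cut out by the $m_r$ with $r\ne p$. The mark $J_{qp}$ is cut out by $e_p$ and the $m_r$ with $r\ne p,q$.
\end{lemma}
\begin{proof}
Replacing $X$ by $A\otimes X$, we may assume $A=\Sf$. In each case the listed functors vanish on the subcategory.

An object $z\in L(X)$ lies in the thick subcategory generated by finitely many $I_r$. By Lemma \ref{lemhom}, these form a semi-orthogonal decomposition of it, for a linear order refining that of $P$. So $z$ has a finite filtration with one subquotient $\iota_r(x_r)$ for each of these $r$. Applying $m_r$, we find $x_r=m_r(z)$. This gives the first two assertions.

If $m_r(z)=0$ for $r\ne p,q$, then $z$ is the cone of an arrow $\iota_px\to\iota_qy$. If also $e_p(z)=0$, this arrow is cartesian.
\end{proof}

\begin{prop}\label{propL}
For any diagrams $X,X'\colon P\to\St$, the functor $L$ induces an equivalence
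$$\Map(X,X')\simeq\Mm(L(X),L(X')).$$
\end{prop}
\begin{proof}
Use \eqref{equniv} for $X$ and the last assertion of Lemma \ref{lemhom} for $X'$. They identify the space of exact functors $G\colon L(X)\to L(X')$ preserving all $I_p$ with the space of fibrewise exact functors $\E(X)\to\E(X')$ over $P^\op$. By straightening, $\Map(X,X')$ is the union of those components of this space on which cartesian arrows are preserved.

If $G$ preserves cartesian arrows, it preserves the $J_{qp}$. Conversely, suppose that $G$ preserves $J_{qp}$. Then the image of a cartesian arrow over $q<p$ has its cone in the kernel of $e_p$, and so is cartesian.
\end{proof}

\subsection{\sc Rigid marked categories}
Call a marked category $S$ {\it rigid} if the map
\begin{equation}\label{eqrigid}
\Map(A,B)\to\Mm(A\otimes S,B\otimes S),\qquad G\mapsto G\otimes\id,
\end{equation}
is an equivalence for all $A,B\in\St$. Adding further marks keeps $S$ rigid, because $G\otimes\id$ preserves them.

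Let $\ttt$ be a small ordinary category with a zero object $0$, and put $T(\ttt)=\Sf[\ttt]/\langle0\rangle$. Exact functors out of $T(\ttt)$ are functors out of $\ttt$ which preserve zero. In particular, $\Ind\,T(\ttt)$ is the category of such functors $\ttt^\op\to\Sp$, and $y\in\ttt$ corresponds to $\Sigma^\infty\ttt(-,y)$. Here the Hom sets of $\ttt$ are pointed by the zero morphisms. Thus
\begin{equation}\label{eqT}
\map_{T(\ttt)}(x,y)=\Sigma^\infty\ttt(x,y),\qquad x,y\in\ttt.
\end{equation}

\begin{prop}\label{proprigid}
Assume $\ttt$ has at most $\lambda$ morphisms, $\lambda$ infinite. There are a poset $P$ with $|P|\le\lambda$ and a diagram $Y\colon P\to\St$ such that $L(Y)$ is rigid. Each value of $Y$ is either some $\Sf[\Delta^n]$ or $T(\ttt)$, and the latter value occurs.
\end{prop}
\begin{proof}
Enlarge $\Delta$ to an ordinary category $\M$ by adding one object $\infty$. The arrows $\Delta^n\to\infty$ are the functors $\Delta^n\to\ttt$, and the only arrow out of $\infty$ is the identity. Extend $\Sf[\Delta^\bullet]$ to diagrams $\tilde Z,Z$ on $\M$ by $\tilde Z(\infty)=\Sf[\ttt]$ and $Z(\infty)=T(\ttt)$.

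The category $\ttt$ is the colimit in $\Cat$ of the simplices of its nerve. Hence $A\otimes\tilde Z$ is the left Kan extension of $A[\Delta^\bullet]$. By $(S_3)$ and Lemma \ref{lemcos} we get a monomorphism
$$\Map(A\otimes Z,B\otimes Z)\subset\Map(A\otimes\tilde Z,B\otimes Z)\simeq\Map(A[\Delta^\bullet],B[\Delta^\bullet])\simeq\Map(A,B).$$
It has the section $G\mapsto G\otimes\id$, so it is an equivalence. Put $Y=\ell^*Z$, with $\ell$ as in Lemma \ref{lemposet}, and apply Proposition \ref{propL} to $A\otimes Y$ and $B\otimes Y$.
\end{proof}

\section{\sc A proof of Theorem \ref{thdiag}}\label{sec4}

\subsection{\sc The idea}
By Lemma \ref{lemposet} we may assume that $\M$ is a poset $P$. Fix a regular uncountable cardinal $\lambda$ with $\lambda\geq\kappa$ and $\lambda\geq|P|$. In view of Proposition \ref{propL}, we want to enlarge $L(X)$ so that every exact functor is forced to be marked. This needs a large supply of mutually independent properties of an object, each preserved by all exact functors.

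A subset of $\lambda$ is {\it stationary} if it meets every closed unbounded subset. Let $\Omega\subset\lambda$ be the set of ordinals of cofinality $\omega$. We use two classical facts [Je, Ch. 8]. The set $\Omega$ is a union of $\lambda$ disjoint stationary sets. A function $\gamma$ on a stationary set, with $\gamma(\delta)<\delta$ for all $\delta$, is constant on a stationary subset (Fodor's lemma).

For each $\delta\in\Omega$ choose a {\it ladder} $\Lambda_\delta\subset\delta$, that is, a cofinal subset of order type $\omega$. Then
\begin{equation}\label{eqladder}
\Lambda_\delta\cap\gamma\ \text{ is finite for all }\gamma<\delta.
\end{equation}
For $E\subset\Omega$, define an ordinary category $\ttt_E$ with a zero object and two further objects $o,y$. Its non-zero morphisms are $\id_o$, $\id_y$, and the symbols
$$i_\alpha\colon o\to y,\qquad \rho_\Lambda\colon y\to o,\qquad i_\alpha\rho_\Lambda\colon y\to y.$$
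Here $\alpha<\lambda$, and $\Lambda$ is either a finite subset of $\lambda$ or a ladder $\Lambda_\delta$ with $\delta\in E$. The composition is determined by
\begin{equation}\label{eqmatrix}
\rho_\Lambda i_\alpha=\id_o\ \text{ if }\alpha\in\Lambda,\qquad\rho_\Lambda i_\alpha=0\ \text{ if }\alpha\notin\Lambda.
\end{equation}
Put $T_E=T(\ttt_E)$. The property of an object which we attach to $E$ is that of being the image of $o$ under an exact functor out of $T_E$. These properties are independent in the following sense.

\begin{klemma}\label{key}
Let $E\subset\Omega$ be stationary, let $E_1,\dots,E_n\subset\Omega$ be disjoint from $E$, and let $D\in\St$ be locally $\lambda$-small. Then every exact functor
$$T_E\longrightarrow D\otimes T_{E_1}\otimes\dots\otimes T_{E_n}$$
sends $o$ to zero.
\end{klemma}

We postpone its proof to Section \ref{seckey}.

\subsection{\sc The construction of $\Phi$}
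By \eqref{eqT}, $\map(o,o)=\Sph$ in $T_E$. The quotient $T_E/\langle o\rangle$ is generated by $y$. The endomorphism spectrum of $y$ there is the cofibre of $\map(o,y)\otimes\map(y,o)\to\map(y,y)$, which is $\Sph$. So $T_E/\langle o\rangle\simeq\Sf$.

Let $S_E=L(Y)$ be the rigid marked category given by Proposition \ref{proprigid} for $\ttt_E$. Choose $p_0$ with $Y_{p_0}=T_E$, and regard $T_E$ as a subcategory of $S_E$ via $\iota_{p_0}$. We add $\langle o\rangle$ to the marks of $S_E$. By Lemma \ref{lemcut} and $(S_3)$, this mark is cut out by the $m_r$ with $r\ne p_0$, together with the composition of $m_{p_0}$ and $T_E\to T_E/\langle o\rangle$.

Each mark of $L(X)$ or of $S_E$ now comes with a specified set of functors cutting it out. We call them the {\it tests} of this mark. The target of a test is a value of $X$, or some $\Sf[\Delta^n]$, or $T_E$.

Consider the tree of finite sequences of elements of $\lambda$, with root the empty sequence $\varnothing$. We write $t\preceq r$ if $t$ is an initial segment of $r$. The tree has $\lambda$ nodes. Choose pairwise disjoint stationary sets $E_t\subset\Omega$ for the nodes $t\ne\varnothing$, and put
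$$S_\varnothing=L(X),\qquad S_t=S_{E_t}\ \text{ for }t\ne\varnothing.$$
Each $S_t$ has at most $\lambda$ marks. Label the children of $t$ by the marks of $S_t$, {\it using each mark at least twice}. At the root, the labelling is done by the indices of the marks, independently of $X$. Define
$$R(X)=\bigotimes_tS_t$$
as the filtered colimit of the finite tensor products which include the factor $S_\varnothing$, along the fully faithful functors $-\otimes o$.

A {\it cell} is a subcategory $\bigotimes_sK_s\subset R(X)$, where $K_s$ is a mark of $S_s$, and $K_s=\langle o\rangle$ for all but finitely many $s$. A test of $K_s$ acts on $R(X)$ through the $s$-th factor. {\it The cell is the common kernel of all these tests.} Indeed, an object of $R(X)$ lies in a finite tensor product, and there we apply the definition of cutting out to one factor after another.

For a node $t\ne\varnothing$, let $\varnothing=t_0,t_1,\dots,t_n=t$ be the path from the root. Let $U_t$ be the cell whose factor at $t_j$, for $j<n$, is the label of $t_{j+1}$, and whose other factors are $\langle o\rangle$. Let $V_t$ be the cell obtained from $U_t$ by changing its factor at $t$ to the whole of $S_t$. Thus
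$$V_t\simeq U_t\otimes S_t,$$
which makes $V_t$ a marked category. Put also $V_\varnothing=L(X)\subset R(X)$. For every node $t$, {\it the marks of $V_t$ are exactly the cells $U_c$, where $c$ is a child of $t$}. Finally, set
$$\Phi X=\langle V_t\text{ for all nodes }t\rangle\subset R(X).$$

The functor $R$ is $\St$-linear. The subcategory $\Phi X$ is functorial in $X$, and $\Phi(A\otimes X)=A\otimes\Phi X$ inside $A\otimes R(X)$, because the same holds for the marks of $L(X)$. So $\Phi$ is $\St$-linear. The fully faithful functors required in Theorem \ref{thdiag} are $\iota_p\colon X_p\to V_\varnothing\subset\Phi X$.

\subsection{\sc Deduction of Theorem \ref{thdiag} from Key-Lemma \ref{key}}
Let the values of $X'$ be locally $\lambda$-small. We denote the cells of $R(X')$ by $U'_t,V'_t$. By Lemma \ref{lemcore}, it is enough to show that $\Map(X,X')\to\Map(\Phi X,\Phi X')$ is an equivalence.

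\vspace{3mm}
{\it Step 1.}

\begin{lemma}\label{lemauto}
Every exact functor $G\colon\Phi X\to\Phi X'$ sends $U_t$ into $U'_t$, for all $t\ne\varnothing$. Hence it restricts to a marked functor $V_t\to V_t'$ for every node $t$.
\end{lemma}
\begin{proof}
Let $u\in U_t$, let $s$ be any node, and let $\pi$ be a test of the $s$-th factor of $U'_t$. We must show that $\pi G(u)=0$.

The node $t$ has a sibling with the same label, which defines the same cells $U_t$ and $U'_t$. At most one of two siblings is an initial segment of $s$. So we may assume $t\not\preceq s$.

Consider the generating subcategories $V'_r$ of $\Phi X'$. If $t\preceq r$, then $V'_r$ and $U'_t$ have the same factor at $s$, so $\pi$ vanishes on $V'_r$. If $t\not\preceq r$, then the factor of $V'_r$ at $t$ is $\langle o\rangle=\Sf$. Consequently, $\pi$ maps the whole of $\Phi X'$ into the tensor product $R'$ obtained from $R(X')$ by {\it omitting the factor $S_t$} and replacing the factor at $s$ by the target of $\pi$.

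Since $u\in U_t$, we have an exact functor
$$F\colon T_{E_t}\xrightarrow{u\otimes-}V_t\subset\Phi X\xrightarrow{\ G\ }\Phi X'\xrightarrow{\ \pi\ }R',\qquad F(o)=\pi G(u).$$
The category $T_{E_t}$ is generated by two objects, so $F$ takes values in a finite tensor product. Each factor of this product, except the target of $\pi$, is a glued category $L(-)$. Apply one of the functors $m_p$ in each such factor. The result is a functor from $T_{E_t}$ to a tensor product of locally $\lambda$-small categories and of categories $T_{E_r}$ with $r\ne t$. By Key-Lemma \ref{key}, it sends $o$ to zero.

This holds for every choice of the $m_p$. By the first assertion of Lemma \ref{lemcut}, used in one factor after another, $F(o)=0$.
\end{proof}

{\it Step 2.}
Let $\tau$ be a finite subtree containing the root, and let $\Phi_\tau$ be the thick subcategory generated by the $V_r$ with $r\in\tau$. Denote by
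$$N_\tau\subset\Map(\Phi_\tau,\Phi X')$$
the space of functors which restrict to a marked functor $V_r\to V'_r$ for each $r\in\tau$. The category $\Phi X$ is the filtered colimit of the $\Phi_\tau$. So Lemma \ref{lemauto} gives
\begin{equation}\label{eqlim}
\Map(\Phi X,\Phi X')\simeq\lim_\tau N_\tau.
\end{equation}

Let $t\notin\tau$ be a child of a node of $\tau$. Then $U_t\subset\Phi_\tau$, and $\Phi_\tau$ lies in the tensor product of the factors indexed by $\tau$. By Lemma \ref{lempush},
$$\Phi_{\tau\cup\{t\}}=\Phi_\tau\sqcup_{U_t}(U_t\otimes S_t).$$
A functor in $N_\tau$ sends $U_t$ into $U'_t$, since $U_t$ is a mark at the parent of $t$. So does a marked functor $V_t\to V'_t$, since $\langle o\rangle$ is a mark of $S_t$. Therefore
$$N_{\tau\cup\{t\}}\simeq N_\tau\times_{\Map(U_t,U'_t)}\Mm(U_t\otimes S_t,\,U'_t\otimes S_t).$$
The restriction map from the last space to $\Map(U_t,U'_t)$ is left inverse to \eqref{eqrigid}. It is an equivalence, because $S_t$ is rigid. Thus $N_{\tau\cup\{t\}}\simeq N_\tau$.

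It follows that all transition maps in \eqref{eqlim} are equivalences. So restriction to $V_\varnothing$ is an equivalence
$$\Map(\Phi X,\Phi X')\simeq N_{\{\varnothing\}}=\Mm(L(X),L(X')).$$
Its composition with $\Map(X,X')\to\Map(\Phi X,\Phi X')$ is the equivalence of Proposition \ref{propL}. Theorem \ref{thdiag} follows.
\qed

\subsection{\sc Proof of Key-Lemma \ref{key}}\label{seckey}
\subsubsection{}
Let $E'\subset\Omega$ and $\delta<\lambda$. Denote by $\ttt^\delta_{E'}\subset\ttt_{E'}$ the subcategory generated by the zero morphisms, the $i_\alpha$ with $\alpha<\delta$, and the $\rho_\Lambda$ for which $\Lambda$ is a finite subset of $\delta$ or a ladder $\Lambda_\gamma$ with $\gamma\in E'$, $\gamma<\delta$. These subcategories have fewer than $\lambda$ morphisms. They form an increasing chain, continuous at limit ordinals, with union $\ttt_{E'}$. Put
$$\mathscr{T}=D\otimes T_{E_1}\otimes\dots\otimes T_{E_n},\qquad\mathscr{T}^\delta=D\otimes T(\ttt^\delta_{E_1})\otimes\dots\otimes T(\ttt^\delta_{E_n}).$$
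The $\mathscr{T}^\delta$ form a continuous chain in $\St$ with colimit $\mathscr{T}$. Each $\mathscr{T}^\delta$ is locally $\lambda$-small, by \eqref{eqT} and $(S_2)$.

\begin{lemma}\label{lemretr}
If $\delta\notin E_1\cup\dots\cup E_n$, the map $\map_{\mathscr{T}^\delta}(x,x')\to\map_{\mathscr{T}}(x,x')$ has a retraction $r_\delta$, natural in $x,x'\in\mathscr{T}^\delta$.
\end{lemma}
\begin{proof}
Let $E'$ be one of the $E_j$. Define a map $r$ from morphisms of $\ttt_{E'}$ to morphisms of $\ttt_{E'}^\delta$. It fixes identities and zero morphisms, and
$$r(i_\alpha)=\begin{cases}i_\alpha,&\alpha<\delta,\\0,&\alpha\ge\delta,\end{cases}\qquad r(\rho_\Lambda)=\rho_{\Lambda\cap\delta},\qquad r(i_\alpha\rho_\Lambda)=r(i_\alpha)r(\rho_\Lambda).$$
This is well defined. Indeed, for $\gamma\in E'$ we have $\gamma\ne\delta$. The set $\Lambda_\gamma\cap\delta$ equals $\Lambda_\gamma$ if $\gamma<\delta$, and is finite if $\gamma>\delta$.

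The map $r$ is the identity on $\ttt^\delta_{E'}$. We claim that $r(fg)=r(f)r(g)$ whenever $f$ or $g$ lies in $\ttt^\delta_{E'}$. The only relation which occurs in a composition is \eqref{eqmatrix}. So it suffices to check that $r(\rho_\Lambda)r(i_\alpha)=\rho_\Lambda i_\alpha$ when $\alpha<\delta$ or $\Lambda\subset\delta$. In both cases, $\alpha\in\Lambda$ if and only if $\alpha\in\Lambda\cap\delta$, which proves the claim.

Thus $r$ is a retraction of pointed $\ttt^\delta_{E'}$-bimodules. Apply $\Sigma^\infty$ and \eqref{eqT}, and use the universal property of $T(\ttt^\delta_{E'})$ in both variables. This gives a natural retraction on mapping spectra for the functor $T(\ttt^\delta_{E'})\to T_{E'}$. By $(S_2)$, the tensor product of these retractions and of the identity of $\map_D$ is the required $r_\delta$.
\end{proof}

\subsubsection{}
Let $F\colon T_E\to\mathscr{T}$ be exact, and put $u=F(o)$, $v=F(y)$. From here on, morphisms are taken in the homotopy categories. Lift $u$ and $v$ to some $\mathscr{T}^{\delta_0}$, and keep the same letters for their images at later stages. For each $\alpha<\lambda$, the morphism $F(i_\alpha)\colon u\to v$ lifts to some $\mathscr{T}^{g(\alpha)}$. The ordinals $\delta>\delta_0$ such that $g(\alpha)<\delta$ for all $\alpha<\delta$ form a closed unbounded set. Its intersection $E^*$ with $E$ is stationary.

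Let $\delta\in E^*$. Since $E$ is disjoint from the $E_j$, Lemma \ref{lemretr} applies. Let $w_\delta\colon v\to u$ be the image in $\mathscr{T}$ of $r_\delta(F(\rho_{\Lambda_\delta}))$. For $\alpha<\delta$, the morphism $F(i_\alpha)$ comes from $\mathscr{T}^\delta$. So the naturality of $r_\delta$ and \eqref{eqmatrix} give
\begin{equation}\label{eqw}
w_\delta\circ F(i_\alpha)=\begin{cases}\id_u,&\alpha\in\Lambda_\delta,\\0,&\alpha\in\delta\setminus\Lambda_\delta.\end{cases}
\end{equation}

As $\delta$ is a limit ordinal, $w_\delta$ comes from $\mathscr{T}^{\gamma(\delta)}$ for some $\delta_0\le\gamma(\delta)<\delta$. By Fodor's lemma, $\gamma(\delta)$ has the same value $\gamma$ for $\lambda$ many $\delta\in E^*$. There are fewer than $\lambda$ morphisms $v\to u$ in $\mathscr{T}^\gamma$. Hence $w_\delta=w_{\delta'}$ for some $\delta<\delta'$ in $E^*$.

By \eqref{eqladder} we can pick $\alpha\in\Lambda_\delta\setminus\Lambda_{\delta'}$. Then \eqref{eqw} yields
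$$\id_u=w_\delta\circ F(i_\alpha)=w_{\delta'}\circ F(i_\alpha)=0.$$
So $u=0$.
\qed

\section{\sc Proofs of Theorems \ref{thmain} and \ref{thdg}}\label{sec5}

\subsection{\sc The absolute case}
We prove Theorem \ref{thmain}. Let $M_0$ be the given representation of $\B$ (the zero one, if none is given). Let $\M\subset\Rep(\B)$ be the full subcategory formed by $M_0$ and all the $F_a[\Delta^n]$. Enlarge $\kappa$ so that it is regular and all categories $M(b)$, for $M\in\M$ and $b\in\B$, are locally $\kappa$-small.

Take $\Phi$ from Theorem \ref{thdiag}, and define the representation $C$ as the composition of 2-functors
$$\B\longrightarrow\Fun(\M,\St)\xrightarrow{\ \Phi\ }\St,\qquad C_a=\Phi X_a.$$
Since $\Phi$ is $\St$-linear, \eqref{eqmain} factors as
$$D\otimes\B(a,b)\to\HHom(X_a,D\otimes X_b)\to\Fex(\Phi X_a,\Phi(D\otimes X_b)).$$
The first functor is an equivalence by Proposition \ref{propyon}, and the second by Theorem \ref{thdiag}. The morphism $M_0\to C$ is given by the functors $M_0(a)=X_a(M_0)\to\Phi X_a$.
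\qed

\subsection{\sc The case of dg categories}
We prove Theorem \ref{thdg}, in the model of Section \ref{secdef}.

{\it The field $\k$ is algebraic over $\Q$.} Apply Theorem \ref{thmain} to the stable 2-category underlying $\B$. Modules over a $\kk$-algebra, here one with many objects, are the same whether taken in $\St$ or in $\St_\k$. So $C$ is a $\k$-linear 2-functor to $\St_\k$, and the composition
$$\B(a,b)\to\RRHom(C_a,C_b)\to\Fex(C_a,C_b)$$
is an equivalence. It suffices to show that the second functor is fully faithful. On bimodules, it is restriction of scalars along $\k\otimes_\Sph\k=\k\otimes_\Q\k\to\k$. The ring $\k\otimes_\Q\k$ is a filtered union of finite products of fields, so this surjection is flat. Hence $\k\otimes^{\mathbb{L}}_{\k\otimes_\Q\k}\k=\k$, and the restriction is fully faithful.

{\it Extension of scalars from the sphere.} Let $\B=\kk\otimes\B_0$. Apply Theorem \ref{thmain} to $\B_0$, with $\kappa>|\k|$, and take $D=\kk$. We get
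$$\B(a,b)=\kk\otimes\B_0(a,b)\simeq\Fex(C_a,\kk\otimes C_b)=\RRHom(\kk\otimes C_a,\kk\otimes C_b).$$
So $a\mapsto\kk\otimes C_a$ is the required 2-functor.

{\it Extension of scalars from a number field $\k_0\subset\k$.} Let $\B$ come from a $\k_0$-linear $\B_0$. One has $\k\otimes_\Q\k_0=\k\times\k'$, the first projection being the multiplication. So the Hom categories of $\kk\otimes\B_0$ are products $\B(a,b)\times\B'(a,b)$. The full embedding of $\kk\otimes\B_0$ given by the previous case splits accordingly, as $a\mapsto C_a\times C'_a$. The functor \eqref{eqdg} for the first factors is a retract of an equivalence, hence an equivalence.
\qed

\subsection{\sc Proof of Corollary \ref{cor}}
For (i), apply Theorem \ref{thdg} to a 2-category with one object. Statement (ii) follows in the same way, because a complex fusion category is defined over a number field [ENO, Th. 2.31].

For (iii), let $\B_0$ have one object, with the monoidal category of endomorphisms $\Sf[G]$, where $G$ is regarded as a discrete monoidal category. Theorem \ref{thdg} for $\kk\otimes\B_0$ gives $C$ such that $\RRHom(C,C)$ is the category of $G$-graded complexes with finite-dimensional total cohomology. Each such complex is uniquely a finite sum of shifts of elements of $G$. The total dimension is multiplicative, so the invertible objects are the one-dimensional ones. Their isomorphism classes form the group $\mathbb{Z}\times G$. By [To], this is the automorphism group of $C$ in $\Hot$.
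\qed

\end{document}
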